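# Exact Limits on Masses and Couplings near the Alignment Limit of Multi-Higgs-Doublet Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Higgs sector with several doublets, the 125 GeV state $h$ can have an almost standard coupling $C_V$ to gauge bosons while its other couplings deviate strongly. The allowed deviations have so far been mapped by scanning two-doublet models. We derive them in closed form at tree level, for any number of doublets and with or without CP violation. Boundedness from below and unitarity imply the sum rule $\sum_i (C_V^i)^2m_i^4\le M_*^2\sum_i (C_V^i)^2m_i^2$, with $M_*=712$ GeV. They also imply two-sided bounds on the triple Higgs coupling $C_{hhh}$ and, given natural flavor conservation, on the Yukawa couplings. Explicit two-doublet potentials saturate the sum rule and, when the second scalar is heavier than 450 GeV, all the coupling bounds. If the vacuum is the global minimum, a further bound gives $C_{hhh}<1.13$ for $C_V\ge0.99$. The much larger enhancements reported in scans of this region therefore require a false vacuum.

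## 1 Introduction

A single scalar doublet is enough to break the electroweak symmetry, and the measured properties of the 125 GeV boson agree with this choice. They agree equally well with several doublets, provided one mass eigenstate points nearly along the vacuum expectation value (vev). Such alignment is automatic when the other scalars decouple, but it is also possible when they are light [1]. One would like to know how far the other couplings of $h$ can depart from the Standard Model (SM) when $C_V$ is close to 1.

Bernon, Gunion, Haber, Jiang and Kraml [2] studied this question by scanning Two-Higgs-Doublet Models (2HDMs) of Types I and II with $C_V\ge0.99$. They found values of $C_{hhh}$ from about 0.1 up to 1.7 in Type I, and up to 1.35 in Type II. Values above 1 appeared only for $m_H\lesssim630$ GeV, and an opposite-sign bottom Yukawa coupling only for $m_H\le660$ GeV.

Later work extended this numerical picture. The largest second Higgs mass at given $C_V$ was studied in [3,4,5], the range of $C_{hhh}$ in [5,6], and the opposite-sign region in [7]. The analytic results closest to ours are the generalizations of the Lee–Quigg–Thacker bound [8] that limit $\sum_i(C_V^i)^2m_i^2$ [9,10]; further multi-doublet sum rules are given in [11]. Analytic conditions on the parameters of the general 2HDM are collected in [12]. Tests for a deeper minimum were derived in [13], and potentials with two minima were recently re-examined in [14].

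Here we solve the underlying extremal problems exactly. The observables of interest depend only on the potential in one real plane of field space. On that plane, stability and unitarity confine a quartic polynomial between two constants, so methods from the theory of bounded polynomials apply. To our knowledge the resulting bounds are new, even for two doublets. All numbers quoted as our results are evaluations of closed formulas.

Section 2 fixes the notation and Section 3 states the constraints. Section 4 derives the bounds, and Section 5 contains our conclusions. Appendix A proves an inequality for quartic forms. Appendix B constructs the potentials that saturate the bounds.

## 2 Models with $N$ Higgs doublets

### 2.1 Higgs scalar potential

Consider the most general renormalizable potential of $N\ge2$ doublets $\Phi_k$, with a neutral local minimum. We use units in which $v=246$ GeV equals 1. Write $\Phi_k^0=(u_k+iu_{N+k})/\sqrt2$ with $u\in\mathbb R^{2N}$. On the neutral fields,

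$$V=\tfrac12Y(u,u)+\tfrac18Z(u),\qquad Z(u)=T(u,u,u,u),\tag{1}$$

where $Y$ and $T$ are real and totally symmetric.

The vev is a unit vector $n$. Stationarity gives $Y(n,\cdot)=-\frac12T(n,n,n,\cdot)$, and the squared-mass matrix is $\mathcal M^2=Y+\frac32T(n,n,\cdot,\cdot)$. Hence

$$j\equiv\mathcal M^2n=T(n,n,n,\cdot),\qquad z\equiv n\cdot j=Z(n).\tag{2}$$

Relations of this type underlie the mass bounds of [9]. In the CP-conserving 2HDM, $j$ has the Higgs-basis components $(Z_1,Z_6)$.

### 2.2 Higgs couplings and the alignment limit

A unit eigenvector $h_i$ of $\mathcal M^2$ has the reduced gauge coupling $C_V^i=n\cdot h_i$. Thus $\sum_i(C_V^i)^2=1$ and

$$z=\sum_i(C_V^i)^2m_i^2,\qquad |j|^2=\sum_i(C_V^i)^2m_i^4.\tag{3}$$

For the 125 GeV state we put $a=m_h^2$, $s=C_V^h\equiv C_V\in(0,1)$ and $c=\sqrt{1-s^2}$. Its self-coupling, normalized to the SM value, is

$$C_{hhh}=T(n,h,h,h)/a.\tag{4}$$

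In the plane spanned by $n$ and $h$, define unit vectors $e\perp n$ and $H\perp h$ by $h=sn+ce$ and $H=cn-se$. We set

$$b\equiv m_H^2\equiv\mathcal M^2(H,H)=\frac1{c^2}\sum_{i\ne h}(C_V^i)^2m_i^2.\tag{5}$$

In the CP-conserving 2HDM, $m_H$ is the mass of the second CP-even scalar, $s=s_{\beta-\alpha}$ and $c=|c_{\beta-\alpha}|$. In general $m_H^2$ is a weighted mean, so it is at least the squared mass of the lightest other state that couples to $VV$. The projection of $j$ on this plane obeys

$$j_\parallel=as\,h+bc\,H,\qquad z=as^2+bc^2.\tag{6}$$

## 3 Setup of the analysis

We impose two constraints throughout, and a third where stated.

- **(B)** The quartic part of the potential is non-negative.
- **(U)** All eigenvalues of the tree-level, high-energy $s$-wave scalar scattering matrix obey $|a_0|\le\xi$.
- **(G)** The electroweak vacuum is a global minimum.

For any unit vector $u$, a $U(N)$ rotation makes $u$ the direction of the first doublet. The potential then contains the term $\frac12Z(u)(\Phi_1^\dagger\Phi_1)^2$. The gauge-singlet two-particle state built from this doublet has a diagonal amplitude of modulus $3Z(u)/16\pi$ [8,15]. No diagonal element of a Hermitian matrix exceeds its norm, so (B) and (U) give

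$$0\le Z(u)\le L|u|^4,\qquad L\equiv\frac{16\pi\xi}{3}.\tag{7}$$

We define

$$M_*=\sqrt L\,v,\qquad \epsilon=m_h/M_*,\qquad \gamma=\sqrt{1-\epsilon^2}.$$

Unless stated otherwise, numbers refer to $\xi=\frac12$, for which $M_*=712$ GeV and $\epsilon=0.176$.

The inequalities (7) are preserved by the reflection $Z\to L|u|^4-Z$. Under it,

$$j\to Ln-j,\qquad a\to L-a,\qquad z\to L-z,\qquad T(n,h,h,h)\to Ls-T(n,h,h,h).\tag{8}$$

Each lower bound derived from (7) therefore yields an upper bound.

We use two standard theorems.

- *Bernstein–Szegő inequality* [16]. A real trigonometric polynomial $f$ of degree at most $m$ with $|f|\le F$ satisfies $f'^2+m^2f^2\le m^2F^2$.
- *S-lemma* [17]. Let $D$ and $G$ be real quadratic forms, with $G$ positive somewhere. If $D\ge0$ wherever $G\ge0$, then $D-\mu^2G$ is positive semidefinite for some $\mu^2\ge0$.

## 4 Results

### 4.1 Masses

For any unit vector $e'\perp n$, consider $f(\theta)=Z(n\cos\theta+e'\sin\theta)-L/2$. It has degree at most 4, and $|f|\le L/2$ by Eq. (7). Moreover $f(0)=z-L/2$ and $f'(0)=4j\cdot e'$. The Bernstein–Szegő inequality gives

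$$z^2+(j\cdot e')^2\le Lz.\tag{9}$$

In the 2HDM this says $|Z_6|^2\le Z_1(L-Z_1)$. Choosing $e'$ in the plane of $n$ and $j$ gives $|j|^2\le Lz$, that is,

$$\boxed{\;\sum_i(C_V^i)^2m_i^4\le M_*^2\sum_i(C_V^i)^2m_i^2\;}\tag{10}$$

This condition is also sufficient. Take any $N$ positive squared masses and couplings with $\sum_i(C_V^i)^2=1$ that obey Eq. (10). They are realized as the CP-even spectrum of the potential $V_-$ of Appendix B, which satisfies (B), (U) and (G).

Choosing $e'=e$ instead gives $a^2s^2+b^2c^2\le L(as^2+bc^2)$, or

$$m_H^2\le\tfrac12M_*^2+\sqrt{\tfrac14M_*^4+m_h^2(M_*^2-m_h^2)\frac{C_V^2}{1-C_V^2}}.\tag{11}$$

The maximum is reached in a 2HDM with a softly broken $\mathbb Z_2$ symmetry. Neither additional doublets nor CP violation can raise it.

For $C_V=0.99$ the limit is 958 GeV, and for $C_V=0.998$ it is 1.29 TeV. The familiar type of sum rule, $\sum_i(C_V^i)^2m_i^2\le M_*^2$, follows from Eq. (10) because $z^2\le|j|^2$. On its own it gives only 5.0 TeV and 11 TeV. For the stricter choice $\xi=\frac14$ used in [5], Eq. (11) gives 757 GeV at $C_V=0.99$. The scan of [5], which also imposes the $T$ parameter, reached about 700 GeV.

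### 4.2 The triple Higgs coupling

In this subsection we take $m_H\ge m_h$ and $C_V\ge0.95$. (For $\xi=1$, take $C_V\ge0.97$.) In this range

$$c^2(c+\epsilon)\le2\epsilon^2s^2.$$

Equation (9) gives $bc\le\sqrt{Lz}$, and Eq. (6) gives $as^2\le\sqrt{az}$. Hence $z=as^2+bc^2\le\sqrt{az}+c\sqrt{Lz}$, so $\sqrt z\le\sqrt L\,(c+\epsilon)$. It follows that

$$z<L/4,\qquad c^2\sqrt{Lz}\le2as^2,\qquad c^2L\le2(L-a)s^2.\tag{12}$$

By Eq. (12), the inequality of Appendix A applies both to $Z$ and to its reflection. Define

$$d=(b-a)c^2=z-a,\qquad w_-=z+\sqrt{Lz},\qquad w_+=L-z+\sqrt{L(L-z)}.$$

The two applications give

$$\boxed{\;C_-\le C_{hhh}\le C_+\;}\tag{13}$$

with

$$C_-=s-s\,\frac{w_-}{z}\left[1-s^2\Big(1-\frac d{w_-}\Big)^2\right],\tag{14}$$

$$C_+=s+s\,\frac{L-a}{a}\,\frac{w_+}{L-z}\left[1-s^2\Big(1+\frac d{w_+}\Big)^2\right].\tag{15}$$

Appendix B exhibits two softly broken $\mathbb Z_2$-symmetric 2HDMs, $V_-$ and $V_+$, that reach these limits.

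- $V_-$ attains $C_-$ and satisfies (B), (U) and (G) for every $m_H$ allowed by Eq. (11).
- $V_+$ attains $C_+$ and satisfies (B) and (U), with positive squared masses, for every allowed $m_H\ge450$ GeV. It also satisfies (G) if $m_H\ge M_*/C_V$.

The two potentials have the same vev and the same CP-even mass matrix. At fixed vev, (B), (U), (G) and positivity of the squared masses are convex conditions. The mixtures $tV_-+(1-t)V_+$, which are general CP-conserving 2HDMs, therefore fill the whole interval.

Thus, for $m_H\ge450$ GeV, Eqs. (11) and (13) describe exactly the set of triples $(m_H,C_V,C_{hhh})$ allowed by (B) and (U) in doublet models. For $m_H\ge M_*/C_V$ this remains true when (G) is imposed.

We next locate the mass above which $C_{hhh}$ cannot be enhanced. At $b=L$ one has $L-z=L\gamma^2s^2$, $d=L\gamma^2c^2$ and $w_+=L\gamma s(1+\gamma s)$. Equation (15) then reduces to $C_+=(s+\gamma)/(1+\gamma s)<1$.

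Now let $Z$ have $b>L$. Mix it with the extremal quartic form for the same $a$ and $s$ but $b=a$, for which

$$C_{hhh}=s+sc^2\,\frac{L-a}{a}\Big(1+\frac1\gamma\Big)>1.$$

Both $b$ and $C_{hhh}$ are linear in $Z$, so we can choose the weights to make $b=L$. The mixture obeys Eq. (7), so its $C_{hhh}$ is at most $(s+\gamma)/(1+\gamma s)$. The second component exceeds this value, so $Z$ cannot. Therefore

$$\boxed{\;m_H\ge M_*\quad\Longrightarrow\quad C_{hhh}\le\frac{C_V+\gamma}{1+\gamma C_V}<1\;}\tag{16}$$

This threshold is essentially optimal. For $c\to0$,

$$C_+=1+\frac{c^2}{a}\left[L(1+\gamma)+\frac a2-2b\right]+\mathcal O(c^4).$$

The bracket is positive for $m_H^2<M_*^2[1-\frac14(1-\gamma)^2]$, which extends to within 0.03 GeV of $M_*$. Equation (16) makes precise the suppression in the decoupling limit noted in [2]. The lower threshold of 630 GeV seen there was obtained with additional perturbativity and experimental cuts.

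### 4.3 Consequences of absolute vacuum stability

We now impose (G). No assumption on the mass ordering is needed here, and we require only $s\ge\epsilon$.

On the plane $u=xn+ye$, write

$$Z=Z_1x^4+4Z_6x^3y+2Z_{345}x^2y^2+4Z_7xy^3+Z_2y^4,\qquad Y_2=Y(e,e),$$

and let $\zeta=(x^2-1,\;2xy,\;y^2)$. The stationarity conditions give $8[V(u)-V(n)]=D(\zeta)$, where

$$D=Z_1\zeta_1^2+2Z_6\zeta_1\zeta_2+\big(Y_2+\tfrac12Z_{345}\big)\zeta_2^2-4Y_2\zeta_1\zeta_3+2Z_7\zeta_2\zeta_3+Z_2\zeta_3^2.$$

Let $G(\zeta)=\zeta_2^2-4\zeta_1\zeta_3$, which equals $4y^2$ on field configurations. Any $\zeta$ with $G>0$ and $\zeta_3\ne0$ is proportional to a field configuration, namely the one with $x=\zeta_2/\sqrt G$ and $y=2\zeta_3/\sqrt G$. By (G) and continuity, $D\ge0$ wherever $G\ge0$.

By the S-lemma, $D-\mu^2G$ is a sum of squares of linear forms in $\zeta$. Hence there are symmetric bilinear forms $Q_r$ on the plane such that

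$$V(u)-V(n)=\tfrac18\sum_r\big[Q_r(u,u)-Q_r(n,n)\big]^2+\tfrac12\mu^2y^2,\qquad \mu^2\ge0.\tag{17}$$

The multiplier $\mu^2$ plays the role of the Lagrange multipliers in the bilinear analyses of [13].

Define $S=\sum_rQ_r(n,h)\,Q_r$. The second derivative of Eq. (17) along $h$ gives

$$S(n,h)=\sum_rQ_r(n,h)^2=a-\mu^2c^2\le a.$$

The quartic part of Eq. (17) is $Z(u)=\sum_rQ_r(u,u)^2$, which gives

$$S(n,n)=T(n,n,n,h)=as,\qquad S(h,h)=T(n,h,h,h)=aC_{hhh}.$$

By the Cauchy–Schwarz inequality and Eq. (7), $S(u,u)\le\sigma|u|^2$ with $\sigma=\sqrt{aL}=a/\epsilon$. The form $\sigma\mathbb 1-S$ is therefore positive semidefinite. Evaluating it on $n$ and $h$, and using $\sigma s\ge a$, we find

$$(\sigma-as)(\sigma-aC_{hhh})\ge[\sigma s-S(n,h)]^2\ge(\sigma s-a)^2.$$

Solving for $C_{hhh}$ gives

$$\boxed{\;C_{hhh}\le C_V+(1-C_V^2)\,\frac{M_*^2-m_h^2}{m_h\,(M_*-m_hC_V)}\;}\tag{18}$$

This holds for every $N$ and for all values of the other masses. For $C_V\ge0.99$ the right-hand side is at most 1.123 if $\xi=\frac12$, and at most 1.170 if $\xi=1$.

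The constraints listed in [2] include (B) and (U) but not (G). With either unitarity convention, every point of that scan with $C_{hhh}>1.18$ must have a deeper tree-level minimum. This includes the quoted maxima 1.35 and 1.7. We make no statement about the lifetime of these vacua.

Near alignment, Eq. (18) reads $C_{hhh}\le1+(M_*/m_h+\frac12)c^2+\mathcal O(c^4)$, with coefficient 6.20. An example in Appendix B shows that this coefficient cannot be lowered below 6.

### 4.4 Couplings to fermions

Suppose that fermions of type $f$ couple to a single doublet $\Phi_f$, and that the quartic terms are invariant under $\Phi_f\to-\Phi_f$. This covers Types I, II, X and Y and their multi-doublet versions.

Write $n=n_1e_1+n_2e_2$, where $e_1$ is the unit vector along the vev of $\Phi_f$ and the unit vector $e_2$ lies in the other doublets. The reduced scalar Yukawa couplings are $C_f^i=h_i\cdot e_1/n_1$. On the $(e_1,e_2)$ plane the symmetry gives $Z=\lambda_1x^4+2\lambda x^2y^2+\lambda_2y^4$. By Eq. (2),

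$$A_f\equiv\sum_im_i^2C_V^iC_f^i=\frac{j\cdot e_1}{n_1}=\lambda_1n_1^2+\lambda n_2^2.$$

If $A_f<0$, then $\lambda<0$, and (B) requires $\lambda^2\le\lambda_1\lambda_2$. In that case

$$A_f^2=\lambda_1z+(\lambda^2-\lambda_1\lambda_2)n_2^4\le Lz.$$

The reflection (8) sends $A_f\to L-A_f$. We obtain a second sum rule,

$$\boxed{\;-\sqrt{Lz}\;\le\;\sum_im_i^2C_V^iC_f^i\;\le\;L+\sqrt{L(L-z)}\;}\tag{19}$$

In the CP-conserving 2HDM, $\sum_iC_V^iC_f^i=1$ gives $A_f=b-(b-a)sC_f^h$. For $b>a$ and any $\tan\beta$, it follows that

$$\frac{b-L-\sqrt{L(L-z)}}{(b-a)s}\le C_f^h\le\frac{b+\sqrt{Lz}}{(b-a)s}.\tag{20}$$

In the ranges given in Section 4.2, the Type II down-type coupling attains the lower limit for $V_+$ and the upper limit for $V_-$. Equation (20) is thus the exact extent of the delayed alignment discussed in [2].

For the opposite-sign solution, suppose that $C_f^h\le-1$ and $b=L+\delta$ with $\delta>0$. Then $L-z\le L\gamma^2s^2$, and Eq. (19) gives $b+(b-a)s\le L+L\gamma s$. This is equivalent to $(1+s)\delta\le\gamma(1-\gamma)Ls$. Hence

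$$C_f^h\le-1\quad\Longrightarrow\quad m_H\le M_*\sqrt{1+\tfrac12\gamma(1-\gamma)}=715\ \text{GeV}.\tag{21}$$

The potential $V_+$ approaches this value as $s\to1$.

Table 1 illustrates the bounds. The window for $C_{hhh}$ closes at the largest allowed mass.

| $m_H$ [GeV] | $C_-$ | $C_+$ | min $C_f^h$ | max $C_f^h$ |
|---|---|---|---|---|
| 500 | 0.43 | 1.66 | −3.25 | 1.51 |
| 700 | 0.18 | 1.04 | −1.09 | 1.28 |
| 800 | 0.06 | 0.65 | −0.58 | 1.23 |
| 900 | −0.04 | 0.20 | −0.24 | 1.19 |
| 958 (maximum) | −0.09 | −0.09 | −0.09 | 1.17 |

*Table 1: Equations (14), (15) and (20) at $C_V=0.99$ and $\xi=\frac12$. If (G) is imposed, $C_{hhh}\le1.123$ holds in addition.*

## 5 Conclusions

We have obtained closed-form limits on the masses and couplings of doublet models near alignment. The results are as follows.

1. For any number of doublets, the neutral masses and gauge couplings obey the sum rule (10), which cannot be improved. A 1% deviation in $C_V$ requires another neutral scalar below 959 GeV.

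2. The triple Higgs coupling lies in the interval (13). The lower end is always attained, and the whole interval is attained for $m_H\ge450$ GeV.

3. The coupling $C_{hhh}$ is suppressed whenever $m_H\ge712$ GeV. This threshold is optimal to within 0.03 GeV.

4. In an absolutely stable vacuum, $C_{hhh}$ obeys Eq. (18) whatever the spectrum. The largest enhancements found in [2] occur only in false vacua.

5. With natural flavor conservation, the Yukawa couplings obey the sum rule (19). In the 2HDM this fixes their extreme values and confines $C_f^h\le-1$ to $m_H\le715$ GeV.

These statements have three limitations. First, we have not shown that $C_+$ is optimal below 450 GeV. Under (G), we have not determined the exact upper boundary for $m_H<M_*/C_V$, where Eqs. (15) and (18) both hold but need not be attained. Second, optimality refers to the theoretical constraints alone, and experimental data can only shrink the regions. Third, we work at tree level, and loop corrections to $C_{hhh}$ can be large [18].

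If $C_{hhh}>1.18$ were measured together with $C_V\ge0.99$, a doublet model obeying (B) and (U) could explain it only through such corrections or a metastable vacuum.

## Appendix A: An inequality for quartic forms

Let $Z$ be a quartic form on a plane that obeys Eq. (7). Let $n$ and $h$ be unit vectors with $n\cdot h=s\in(0,1)$, and put $j=T(n,n,n,\cdot)$. Assume that

$$z=n\cdot j>0,\qquad h\cdot j=as>0,\qquad c^2\sqrt{Lz}\le2as^2.$$

We show that $T(n,h,h,h)\ge aC_-$, with $C_-$ given by Eq. (14) and $d=z-a$.

By Eq. (9), $z^2\le|j|^2\le Lz$. Define

$$k=\frac j{\sqrt z}+\sqrt L\,n,\qquad Q=\frac{kk^T}{k\cdot n}-\sqrt L\,\mathbb 1.\tag{A.1}$$

Then $Qn=j/\sqrt z$. The eigenvalues of $Q$ are $-\sqrt L$ and

$$q=\frac{|k|^2}{k\cdot n}-\sqrt L=\frac{|j|^2/z+\sqrt{Lz}}{\sqrt z+\sqrt L}\in[\sqrt z,\sqrt L].\tag{A.2}$$

So $Z_-(u)=Q(u,u)^2$ obeys Eq. (7) and has the same $j$ as $Z$. Its tensor satisfies

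$$T_-(n,h,h,h)=Q(n,h)Q(h,h)=\frac{as}{\sqrt z}\left[\frac{s^2(a/\sqrt z+\sqrt L)^2}{\sqrt z+\sqrt L}-\sqrt L\right]=aC_-,$$

where the last step uses $a+\sqrt{Lz}=w_--d$.

The difference $Z-Z_-$ has a double zero at $n$. It therefore equals $(e\cdot u)^2R(u,u)$ for some quadratic form $R$, and

$$T(n,h,h,h)-aC_-=\tfrac12c^2R(n,h).$$

It remains to show that $R(n,h)\ge0$.

Use rescaled coordinates $(X,W)$ along the eigenvectors of $Q$, with $X=\sqrt q\,k\cdot u/|k|$, so that $Q(u,u)=X^2-W^2$. At $(1,\pm1)$ we have $Z_-=0\le Z$. At $(0,1)$ we have $Z_-=L|u|^4\ge Z$. None of these directions is parallel to $n$, because $Q(n,n)>0$. Hence $R\ge0$ at the first two and $R\le0$ at the third. Equivalently,

$$R=r_0(X^2-W^2)+r_+X(X+W)+r_-X(X-W),\qquad r_0,r_\pm\ge0.$$

It follows that

$$R(n,h)=r_0\,Q(n,h)+\sum_\pm r_\pm\left[X_nX_h\pm\tfrac12(X_nW_h+X_hW_n)\right].$$

Here $Q(n,h)=as/\sqrt z>0$. To control the brackets, note that $k\cdot h\ge\sqrt L\,s$ and $q\le\sqrt L$, so

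$$X_nX_h=\frac{q\,(k\cdot h)}{q+\sqrt L}\ge\frac{qs}2.$$

We also have $(X_nW_h-X_hW_n)^2=q\sqrt L\,c^2$ and $W_nW_h=X_nX_h-Q(n,h)$. Therefore

$$4(X_nX_h)^2-(X_nW_h+X_hW_n)^2=4X_nX_h\,Q(n,h)-q\sqrt L\,c^2\ge q\Big(\frac{2as^2}{\sqrt z}-\sqrt L\,c^2\Big)\ge0.$$

Both brackets are non-negative, which completes the proof.

Applying the result to the reflected form gives Eq. (15). Equality holds there for $Z_+=L|u|^4-P(u,u)^2$, where $P$ is the matrix (A.1) built from $Ln-j$. Its eigenvalues are $-\sqrt L$ and $p\in[\sqrt{L-z},\sqrt L]$.

## Appendix B: Potentials that saturate the bounds

The combination

$$\Delta=|\Phi_1|^2|\Phi_2|^2-(\mathrm{Re}\,\Phi_1^\dagger\Phi_2)^2$$

is non-negative, invariant under real rotations of $(\Phi_1,\Phi_2)$, and zero on real neutral fields. A term $\kappa\Delta$ in the potential adds $\kappa/2$ to both $m_A^2$ and $m_{H^\pm}^2$.

**The potential $V_-$.** Let a real, positive definite $N\times N$ matrix $\mathcal M^2$ and a unit vector $n$ obey Eq. (10). Construct $Q$ on a plane containing $n$ and $j$, and take $\Phi_1$ and $\Phi_2$ along its eigenvectors. With $g=q\sqrt L$, set

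$$V_-=\tfrac12\Big(q|\Phi_1|^2-\sqrt L\,|\Phi_2|^2-\tfrac12\sqrt z\Big)^2+\tfrac43g\,\Delta+\sum_{k,l}\mathcal N_{kl}\Phi_k^\dagger\Phi_l,\qquad \mathcal N=\mathcal M^2-\frac{jj^T}{z}.$$

By the Cauchy–Schwarz inequality, $\mathcal N$ is positive semidefinite, with kernel spanned by $n$. All three terms are non-negative and vanish at the vev, so (B) and (G) hold.

The CP-even mass matrix is $(Qn)(Qn)^T+\mathcal N=\mathcal M^2$. The physical CP-odd and charged states have positive squared masses. The quartic form on the plane is $Z_-$.

**The potential $V_+$.** Take $N=2$ and the parameter range of Section 4.2. Choose $\Phi_1$ and $\Phi_2$ along the eigenvectors of $P$. With $g=p\sqrt L$ and $H_2=n_1\Phi_2-n_2\Phi_1$, set

$$V_+=\tfrac12(L-p^2)\big(|\Phi_1|^2-\tfrac12n_1^2\big)^2+(L+g)\big(\mathrm{Re}\,\Phi_1^\dagger\Phi_2-\tfrac12n_1n_2\big)^2+\tfrac13(5g-L)\Delta+\mu^2|H_2|^2.$$

Since $g\ge L-z>3L/4$, (B) holds. The quartic form on the plane is $Z_+$, so $\mathcal M^2n=j$.

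The remaining entry of $\mathcal M^2$ is fixed by requiring its trace to be $a+b$. Using $L-p^2\le z$, this gives

$$\mu^2=a+b-(L-p^2)n_1^2-\tfrac12(L+g)\ \ge\ bs^2-\tfrac12(L+g).$$

If $bs^2\ge L$, then $\mu^2\ge0$ and (G) holds. In general,

$$m_A^2=m_{H^\pm}^2=\mu^2+\tfrac16(5g-L)\ \ge\ \tfrac13\big[b(3-4c^2)-L-a\big].$$

For $\xi=\frac12$ and $s\ge0.95$, this is positive when $m_H\ge450$ GeV.

**Unitarity.** In the standard 2HDM notation of [2], both potentials have $\lambda_6=\lambda_7=0$ and $\lambda_4=\lambda_5$. Doublets absent from the quartic terms contribute only zero eigenvalues. Condition (U) requires the eigenvalues of

$$\Lambda_1=\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix},\qquad \Lambda_2=\begin{pmatrix}\lambda_1&\lambda_4\\\lambda_4&\lambda_2\end{pmatrix},$$

together with $\lambda_3+5\lambda_4$ and $\lambda_3\pm\lambda_4$, to have modulus at most $3L$ [3,15]. The values are:

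| | $V_-$ | $V_+$ |
|---|---|---|
| $\lambda_1,\ \lambda_2$ | $q^2,\ L$ | $L-p^2,\ 0$ |
| $\lambda_3$ | $g/3$ | $(5g-L)/3$ |
| $\lambda_4=\lambda_5$ | $-2g/3$ | $(2L-g)/3$ |
| eigenvalues of $\Lambda_1$ | $3q^2,\ 3L$ | $3L,\ -3p^2$ |
| norm of $\Lambda_2$ | $\le5L/3$ | $\le5L/3$ |
| $\lambda_3+5\lambda_4$ | $-3g$ | $3L$ |
| $\lambda_3+\lambda_4$ | $-g/3$ | $(4g+L)/3$ |
| $\lambda_3-\lambda_4$ | $g$ | $2g-L$ |

Since $q^2$, $p^2$ and $g$ all lie in $[0,L]$, (U) holds for both.

The quartic parts of $V_\pm$ have flat directions. If strict inequalities are preferred, use $(1-\delta)V_\pm+\delta\,\eta\,(\sum_k|\Phi_k|^2-\frac12)^2$ with small $\delta,\eta>0$. This keeps the vev and the $\mathbb Z_2$ symmetry of the quartic terms, makes (B) and (U) strict, and shifts all masses and couplings by $\mathcal O(\delta)$.

**Yukawa couplings.** For $N=2$ and $b>a$, the vector $j$ is not parallel to $n$, so $n_2\ne0$. Let $\Phi_f$ be the doublet called $\Phi_2$ in this appendix, so that $A_f=j_2/n_2$.

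For $V_-$, the relation $j=\sqrt z\,Qn$ gives $A_f=-\sqrt{Lz}$. For $V_+$, the relation $Ln-j=\sqrt{L-z}\,Pn$ gives $A_f=L+\sqrt{L(L-z)}$. Both ends of Eqs. (19) and (20) are thus attained.

**Near-saturation of Eq. (18).** Define real symmetric $2\times2$ matrices by

$$Q_1n=\sqrt a\,h,\quad Q_1(e,e)=\tfrac{11}2\sqrt a,\qquad Q_2n=\sqrt b\,H,\quad Q_2(e,e)=0,$$

and take

$$V=\tfrac12\sum_{r=1,2}\Big[\sum_{k,l}(Q_r)_{kl}\Phi_k^\dagger\Phi_l-\tfrac12Q_r(n,n)\Big]^2+2b\,\Delta.$$

This potential satisfies (B) and (G). It has $m_h^2=a$, $m_H^2=m_A^2=m_{H^\pm}^2=b$, and

$$C_{hhh}=s^3+2sc^2+\tfrac{11}2c^2=1+6c^2+\mathcal O(c^4).$$

At $c=0$ its couplings are $\lambda_1=a$, $\lambda_2=\frac{121}4a$, $\lambda_3=\frac{11}2a+2b$ and $\lambda_4=\lambda_5=0$. For $m_H=200$ GeV the largest scattering eigenvalue is $24.7<8\pi$. By continuity, (U) holds for small $c$.
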